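# A short proof of the regularity of the critical curve of the diluted XY model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pei proved that the critical inverse temperature of the bond- or site-diluted XY model on $\mathbb Z^2$ is a finite, locally Lipschitz function of the supercritical density. We give a shorter proof with the same constants. Regularity follows from one first-order differential inequality, which treats bonds and sites together. For finiteness, Pei quotes a theorem of Dario and Garban. We derive it instead from the Fröhlich–Spencer theorem for the Villain model without disorder, using the same inequality and an elementary comparison of the XY and Villain models.

## 1. The theorem and what is new

The XY model on a finite graph $(V,E)$ with couplings $J_e\ge0$ is the probability measure on $\mathbb T^V$, $\mathbb T=\mathbb R/2\pi\mathbb Z$, with density
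$$
Z(J)^{-1}\exp\Big(\sum_{e\in E}J_e\cos\theta_e\Big).
$$
Here $\theta_{xy}=\theta_x-\theta_y$, edges are oriented arbitrarily, and all integrals use normalized Haar measure.

On $\mathbb Z^2$, bond dilution means $J_e=\beta\omega_e$, and site dilution means $J_{xy}=\beta\omega_x\omega_y$. In both cases the $\omega_i$ are independent Bernoulli($p$) bits. Let $p_c$ be the corresponding percolation threshold. Let $F(p,\beta;x)$ be the limit of $\mathbb E_p\langle\cos\theta_{0x}\rangle$ along growing boxes with free boundary conditions. Call $(p,\beta)$ *algebraic* if there are $c>0$ and $s\ge0$ with
$$
F(p,\beta;x)\ge c(1+|x|)^{-s}\qquad\text{for all }x\ne0,
$$
and put $\beta_c(p)=\inf\{\beta\ge0:(p,\beta)\text{ is algebraic}\}$.

**Theorem** (Pei [P, Theorem 1.1]). *Let $(\alpha,\kappa)=(1,1)$ for bonds and $(2,4)$ for sites, and let $H(t)=1-e^{-2\kappa t}$. On $(p_c,1]$:*

**(a)** *$\beta_c(p)$ is nonincreasing and $p^\alpha H(\beta_c(p))$ is nondecreasing.*

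**(b)** *$\beta_c(p)$ is finite.*

**(c)** *If $p_c<a\le p\le q\le1$ and $M=\beta_c(a)$, then*
$$
0\le\beta_c(p)-\beta_c(q)\le\frac{\alpha e^{2\kappa M}}{2\kappa a}(q-p).
$$
*In particular, $\beta_c$ is locally Lipschitz and is continuous from the left at $1$.*

### Previous work

The theorem answers questions from [DG] and [DEG]. The only proof I know of is the one in [P], which has two parts.

The first part compares correlations at two densities. A second-derivative computation, using Ginibre's inequality for higher harmonics, shows that correlations are convex in $H(t)$. Bonds are then handled by iterated conditional Jensen inequalities and thinning. Sites need a separate argument, with one Jensen pass over each colour class of a bipartite graph, followed by thinning.

The second part is (b), which is quoted from Dario and Garban [DG, Theorem 1.3]. Their proof uses Wells' inequality, stochastic domination of an annealed disorder, and coarse-graining. It also needs a quantitative Berezinskii–Kosterlitz–Thouless (BKT) theorem on subdivided lattices, which they obtain by adapting [EL].

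### What is new

The statement is Pei's. Both parts of the proof are simplified.

1. **Sections 2 and 3 replace the whole of Pei's own argument.** The key estimate is read off from the fact that $Z^2$ times a first derivative of the correlation increases with the couplings. Russo's formula then treats bonds and sites in one computation. There are no second derivatives, convexity, Jensen iterations, thinning or bipartition. As a result, the site comparison now holds on non-bipartite graphs too. A reader who quotes (b), as [P] does, can stop after Section 3.

2. **Section 4 removes the dependence on [DG].** It proves (b) from the BKT theorem on the undiluted square lattice and two standard percolation facts. Neither Wells' inequality nor a new BKT theorem is needed. The extra ingredient is an edge-by-edge comparison of the XY and Villain models (Lemma 3), which I have not found in the literature.

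Several ideas are borrowed. The doubling identity (1) is Ginibre's [G]. Comparing two partial derivatives to control a critical curve is the method of Aizenman and Grimmett [AG]. The estimate (3) is noted in the last section of [P] as a consequence of convexity, but is not used there. Coarse-graining onto a subdivided lattice with two coupling strengths comes from [DG].

## 2. A consequence of Ginibre's identity

Fix a finite graph, possibly with multiple edges, and two vertices $x,y$. For continuous weights $w_e:\mathbb T\to(0,\infty)$ put
$$
Z_w=\int\prod_ew_e(\theta_e)\,d\theta,\qquad
C_w=\frac1{Z_w}\int\cos\theta_{xy}\prod_ew_e(\theta_e)\,d\theta .
$$
Given two families $w,w'$, write $Z_wZ_{w'}(C_w-C_{w'})$ as an integral over $(\theta,\theta')$ and substitute $\theta=u-v$, $\theta'=u+v$. This substitution is a continuous surjective homomorphism of $\mathbb T^V\times\mathbb T^V$, so it preserves Haar measure. We get
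$$
Z_wZ_{w'}(C_w-C_{w'})
=2\iint\sin u_{xy}\,\sin v_{xy}\prod_ew_e(u_e-v_e)\,w'_e(u_e+v_e)\,du\,dv. \tag{1}
$$
Write $C(J)$ for $C_w$ when $w_e=e^{J_e\cos}$, and let $\partial_e=\partial/\partial J_e$.

**Lemma 1.** *If $0\le J\le J'$ coordinatewise, then for every edge $e$,*
$$
0\le\partial_eC(J)\le e^{2\|J'-J\|_1}\,\partial_eC(J').
$$

*Proof.* Take XY weights in (1), differentiate in the coupling of $w_e$, and then set $w'=w$:
$$
Z^2\partial_eC
=2\iint\sin u_{xy}\sin v_{xy}\,(\cos u_e\cos v_e+\sin u_e\sin v_e)\,
e^{2\sum_fJ_f\cos u_f\cos v_f}\,du\,dv .
$$
Expand the exponential. Each term is a monomial in $J$ times a positive multiple of a square $\iint h(u)h(v)\,du\,dv$, with $h$ real. So $Z^2\partial_eC$ is nonnegative and nondecreasing in $J$. The lemma follows because $Z(J')\le e^{\|J'-J\|_1}Z(J)$. ∎

In particular, $C$ is nondecreasing in the couplings, and $0\le C(0)\le C(J)\le1$. Thus the limit defining $F(p,\beta;x)$ exists and is monotone.

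## 3. Regularity

Consider a finite graph and finitely many independent Bernoulli($p$) bits. Suppose that each edge either has a fixed nonnegative coupling, or is *diluted*, meaning that its coupling is $\beta$ times a product of $\alpha$ distinct bits. Suppose that each bit occurs in at most $\kappa$ edges. This covers both models of the theorem in a box. Put $f(p,\beta)=\mathbb E_pC$.

**Proposition 2.** *The function $f$ is nondecreasing in $p$ and in $\beta$. If $0<p\le q\le1$ and $q^\alpha H(\beta')=p^\alpha H(\beta)$, then*
$$
f(q,\beta')\le f(p,\beta). \tag{2}
$$

*Proof.* Fix the bits, and call a diluted edge *open* if all its bits equal $1$. Let $E_i$ be the set of open edges that use bit $i$. Let $D_i$ be the decrease in $C$ when bit $i$ is set to $0$.

Setting bit $i$ to $0$ amounts to lowering the common coupling $t$ of the edges in $E_i$ from $\beta$ to $0$. Since $|E_i|\le\kappa$, Lemma 1 gives
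$$
0\le D_i\le\int_0^\beta e^{2\kappa(\beta-t)}\,dt\ \sum_{e\in E_i}\partial_eC
=\frac{H(\beta)}{H'(\beta)}\sum_{e\in E_i}\partial_eC, \tag{3}
$$
where the derivatives are taken at the original couplings.

Russo's formula says that $p\,\partial_pf=\mathbb E_p\sum_iD_i$. Also $\partial_\beta f=\mathbb E_p\sum_{e\text{ open}}\partial_eC\ge0$. Each open edge lies in exactly $\alpha$ of the sets $E_i$, so summing (3) and averaging gives
$$
0\le\partial_pf\le\frac{\alpha H(\beta)}{pH'(\beta)}\,\partial_\beta f .
$$
The level curves of $p^\alpha H(\beta)$ have slope $d\beta/dp=-\alpha H(\beta)/(pH'(\beta))$. Hence $f$ is nonincreasing along them as $p$ increases. ∎

Letting the box grow, we see that Proposition 2 also holds for $F(\cdot,\cdot\,;x)$, for every $x$.

**Proof of (a).** Put $H(\infty)=1$. The set of algebraic pairs is upward closed in both variables, so $\beta_c$ is nonincreasing.

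Let $p\le q$ and $0\le\beta<\beta_c(p)$; if $\beta_c(p)=0$ there is nothing to prove. Define $\beta'\in[0,\beta]$ by $q^\alpha H(\beta')=p^\alpha H(\beta)$. The pair $(p,\beta)$ is not algebraic, so by (2) neither is $(q,\beta')$. Therefore
$$
p^\alpha H(\beta)=q^\alpha H(\beta')\le q^\alpha H(\beta_c(q)).
$$
Let $\beta\uparrow\beta_c(p)$. ∎

**Proof of (c), given (b).** As in [P], use (a) and the bound $H'\ge2\kappa e^{-2\kappa M}$ on $[0,M]$:
$$
2\kappa e^{-2\kappa M}\big(\beta_c(p)-\beta_c(q)\big)
\le H(\beta_c(p))-H(\beta_c(q))
\le1-(p/q)^\alpha\le\frac\alpha a(q-p).\qquad∎
$$

## 4. Finiteness

The Villain weight is the heat kernel $g_t(\phi)=\sum_{k\in\mathbb Z}e^{-tk^2}e^{ik\phi}$, for $t>0$. Since $g_t*g_{t'}=g_{t+t'}$, a chain of Villain edges is equivalent to a single Villain edge. The next lemma lets us use this rule for open paths in the XY model.

### 4.1. The XY model dominates the Villain model

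**Lemma 3.** *On any finite graph, if $w'_e=g_{t_e}$ and $J_e=\pi^2/(2t_e^2)$ for every edge, then $C(J)\ge C_{w'}$.*

*Proof.* Call a kernel $K(u,v)$ *positive* if all matrices $(K(u_i,u_j))_{i,j}$ are positive semidefinite. Sums, products (by Schur's theorem) and pointwise limits of positive kernels are positive. A continuous positive kernel satisfies $\iint h(u)h(v)K(u,v)\,du\,dv\ge0$ for real continuous $h$. By (1), it therefore suffices to show that $e^{J\cos(u-v)}g_t(u+v)$ is a positive kernel on $\mathbb T$ when $J=\pi^2/(2t^2)$.

Jacobi's triple product and the identity $\sum_{j\text{ odd}}j^{-2}=\pi^2/8$ give
$$
e^{J\cos(u-v)}g_t(u+v)=A_t\prod_{j=1,3,5,\dots}e^{\lambda_j\cos(u-v)}\Big(1+\frac{\cos(u+v)}{\cosh jt}\Big),
\qquad\lambda_j=\frac4{(jt)^2},
$$
with $A_t>0$. Note that $\cosh jt\ge1+2/\lambda_j$. So it suffices to show that
$$
K(u,v)=e^{\lambda\cos(u-v)}\big(1+\rho\cos(u+v)\big)
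$$
is positive whenever $\lambda>0$ and $0\le\rho\le(1+2/\lambda)^{-1}$.

Write $e^{\lambda\cos\phi}=\sum_{k\in\mathbb Z}I_ke^{ik\phi}$, where $I_k=I_{-k}>0$ are the modified Bessel functions at $\lambda$. Then
$$
K(u,v)=\frac12\sum_{k\in\mathbb Z}
\begin{pmatrix}e^{i(k-1)u}&e^{i(k+1)u}\end{pmatrix}
\begin{pmatrix}I_{k-1}&\rho I_k\\ \rho I_k&I_{k+1}\end{pmatrix}
\begin{pmatrix}e^{-i(k-1)v}\\ e^{-i(k+1)v}\end{pmatrix}.
$$
All these $2\times2$ matrices are positive semidefinite provided that, for $k\ge0$,
$$
I_k\le(1+2/\lambda)\,R,\qquad\text{where }R=\sqrt{I_{k-1}I_{k+1}}. \tag{4}
$$

This is a Turán-type inequality of a classical kind. To prove it, write $I_k=\sum_{m\ge0}c_m$ with $c_m=(\lambda/2)^{2m+k}/(m!\,(m+k)!)$. By Cauchy–Schwarz,
$$
I_k^2\le\Big(\sum_mc_m\frac{\lambda/2}{m+k+1}\Big)\Big(\sum_mc_m\frac{m+k+1}{\lambda/2}\Big)
=I_{k+1}\Big(I_{k-1}+\frac2\lambda I_k\Big).
$$
The recurrence $I_{k-1}-I_{k+1}=(2k/\lambda)I_k$ shows that $I_{k+1}\le R$. Hence $I_k^2\le R^2+(2/\lambda)RI_k$. If $I_k\ge R$, dividing by $I_k$ gives (4). Otherwise (4) is trivial. ∎

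### 4.2. Three classical inputs

**(V)** (Fröhlich–Spencer [FS]; see also [AHPS], and [DEG, Section 1.1.1] for this formulation.) There are $\tau,c,s>0$ with the following property. Let $W_\Lambda(z)=\langle\cos\theta_{0z}\rangle$ for the model with weight $g_\tau$ on every edge of a box $\Lambda\subset\mathbb Z^2$, with free boundary conditions. Then $\lim_{\Lambda\uparrow\mathbb Z^2}W_\Lambda(z)\ge c(1+|z|)^{-s}$ for all $z\neq0$.

**(C)** (Russo [R], Kesten [K].) For bond or site percolation on $\mathbb Z^2$ with $p>p_c$, the probability of an open lengthwise crossing of a $2n\times n$ rectangle tends to $1$ as $n\to\infty$.

**(D)** (Liggett–Schonmann–Stacey [LSS].) For each $r<1$ there is $\varepsilon>0$ with the following property. Let $(\xi_e)$ be random bits indexed by the edges of $\mathbb Z^2$, with $\mathbb P(\xi_e=1)\ge1-\varepsilon$. Suppose that families indexed by vertex-disjoint sets of edges are independent. Then $\xi$ stochastically dominates independent Bernoulli($r$) bits.

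An input such as (V) is unavoidable, since the case $p=1$ of (b) is itself the BKT theorem. None of the three inputs concerns a disordered spin system.

### 4.3. Proof of (b)

Fix $p>p_c$. Put
$$
b=\frac{2\pi^2}{\tau^2},\qquad r=\frac{1-e^{-2b}}{1-e^{-4b}}<1,
$$
and take $\varepsilon$ from (D).

**Blocks.** Tile $\mathbb Z^2$ by the squares $Q_y=ny+\{0,\dots,n-1\}^2$, $y\in\mathbb Z^2$. Call an edge $e=yy'$ of the coarse lattice *good*, and write $\xi_e=1$, if $Q_y\cup Q_{y'}$ has an open lengthwise crossing and both squares have open crossings in both directions. By (C), we can fix $n$ so that each edge is good with probability at least $1-\varepsilon$. Set
$$
N=2n^2,\qquad\beta=4N^2b .
$$
We show that $(p,\beta)$ is algebraic.

In each $Q_y$, choose a vertex $v_y$ lying on both a horizontal and a vertical open crossing of $Q_y$. If there is no such vertex, choose $v_y\in Q_y$ arbitrarily. When $e=yy'$ is good, the lengthwise crossing meets the transverse crossings through $v_y$ and $v_{y'}$. So these vertices are joined in $Q_y\cup Q_{y'}$ by an open self-avoiding path $\gamma_e$, which has fewer than $N$ edges. Each lattice edge lies on at most four of these paths.

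Let $x\ne0$. By lattice symmetry, assume that its first coordinate is negative. Then $x\in Q_z$ for some $z\ne0$ with $|z|\le|x|$. Let $A$ be the event that $Q_0$ and $Q_z$ are entirely open, so $\mathbb P(A)\ge p^{4n^2}$. On $A$ we choose $v_0=0$ and $v_z=x$. Conditioning on $A$ keeps the bits independent and can only increase them. Thus (D) applies to $\xi$ under $\mathbb P(\,\cdot\mid A)$.

**Chains.** Take a box $\Lambda$ of the coarse lattice containing $0$ and $z$. Replace each of its edges $e$ by a chain of $N+1$ edges. Give the first edge of the chain the coupling $2b\,\xi_e$, and give each of the other $N$ edges the coupling $N^2b$. Let $G(\xi)$ be the XY correlation of $0$ and $z$ on this graph. We claim that
$$
F(p,\beta;x)\ge p^{4n^2}\,\mathbb E[G(\xi)\mid A]. \tag{5}
$$

Fix a configuration in $A$. A chain with $\xi_e=0$ is a dangling path and integrates to a constant, so delete it. Map each $y\in\Lambda$ to $v_y$. Map each remaining chain step by step along $\gamma_e$, staying at the last vertex once it is reached. Now identify spins that have the same image.

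Identifying two spins is the limit of adding an edge between them and sending its coupling to infinity. By Lemma 1, this cannot decrease the correlation. The result is an XY model on finitely many open edges of $\mathbb Z^2$, with couplings at most $4N^2b=\beta$. By Lemma 1 again, $G(\xi)$ is at most $\langle\cos\theta_{0x}\rangle$ for the diluted model in any box containing all the $Q_y$ with $y\in\Lambda$. Averaging proves (5).

**Removing the disorder.** Since $G$ is nondecreasing, (D) bounds $\mathbb E[G(\xi)\mid A]$ below by the average of $G$ over independent Bernoulli($r$) bits. Apply Proposition 2 with $\alpha=\kappa=1$ and densities $r\le1$. By the choice of $r$, that average is at least the correlation in the deterministic model where every first edge has coupling $b$.

By Lemma 3, the correlation does not increase when we replace each coupling $b$ by the weight $g_{\tau/2}$ and each coupling $N^2b$ by the weight $g_{\tau/(2N)}$. Integrating out the interior spins of a chain then leaves the weight
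$$
g_{\tau/2}*\big(g_{\tau/(2N)}\big)^{*N}=g_\tau .
$$
Hence $\mathbb E[G(\xi)\mid A]\ge W_\Lambda(z)$. Letting $\Lambda\uparrow\mathbb Z^2$ in (5) and using (V), we obtain
$$
F(p,\beta;x)\ge c\,p^{4n^2}(1+|x|)^{-s}\qquad\text{for all }x\ne0 .
$$
So $\beta_c(p)\le\beta<\infty$. This proves (b) and completes the proof of the theorem. ∎

## References

[AG] M. Aizenman and G. Grimmett, *Strict monotonicity for critical points in percolation and ferromagnetic models*, J. Stat. Phys. 63 (1991), 817–835.

[AHPS] M. Aizenman, M. Harel, R. Peled and J. Shapiro, *Depinning in integer-restricted Gaussian fields and BKT phases of two-component spin models*, arXiv:2110.09498.

[DEG] P. Dario, D. van Engelenburg and C. Garban, *The impact of disorder and non-convex interactions on delocalisation of height functions*, arXiv:2604.24743.

[DG] P. Dario and C. Garban, *Phase transitions for the XY model in non-uniformly elliptic and Poisson-Voronoi environments*, arXiv:2311.16546.

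[EL] D. van Engelenburg and M. Lis, *An elementary proof of phase transition in the planar XY model*, Comm. Math. Phys. 399 (2023), 85–104.

[FS] J. Fröhlich and T. Spencer, *The Kosterlitz–Thouless transition in two-dimensional abelian spin systems and the Coulomb gas*, Comm. Math. Phys. 81 (1981), 527–602.

[G] J. Ginibre, *General formulation of Griffiths' inequalities*, Comm. Math. Phys. 16 (1970), 310–328.

[K] H. Kesten, *Percolation Theory for Mathematicians*, Birkhäuser, 1982.

[LSS] T. M. Liggett, R. H. Schonmann and A. M. Stacey, *Domination by product measures*, Ann. Probab. 25 (1997), 71–95.

[P] Y. R. Pei, *Correlation comparisons and critical curves for disordered XY models*, arXiv:2609.14201.

[R] L. Russo, *On the critical percolation probabilities*, Z. Wahrsch. Verw. Gebiete 56 (1981), 229–237.
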